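\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\numberwithin{equation}{section}

\begin{document}

\title[Lacunary dilates and shrinking targets]
{An explicit counterexample for lacunary dilates\\ via shrinking targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Erd\H{o}s, Ho found a mean-zero function
$f\in\bigcap_{p<\infty}L^p(\T)$ and a lacunary sequence $(n_j)$ for which
\[
  \norm{f-S_Nf}_2\ll(\log\log N)^{-1/2},
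  \qquad
  \limsup_{N\to\infty}\frac1N\sum_{j\le N}f(n_jx)=+\infty
  \quad\text{a.e.}
\]
We give a short, self-contained proof of this theorem, with a formula for both
the function and the sequence. Up to an additive constant, $f(x)$ is
$\sqrt{\log\log k}$, where $k$ is the last time at which $2^kx$ falls in a
prescribed shrinking interval. The proof consists of a Borel--Cantelli lemma for
runs of zeros and the Fourier bound for a step function. Ho's two other
counterexamples follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\T=\R/\Z$, the Lebesgue measure of $A\subset\T$ is $|A|$, and
$\{y\}$ is the fractional part of $y$. The $N$th Fourier partial sum of
$f\in L^2(\T)$ is
\[
  S_Nf(x)=\sum_{|m|\le N}\widehat f(m)e^{2\pi imx}.
\]
A sequence $(n_j)$ of positive integers is called \emph{lacunary} when
$\inf_j n_{j+1}/n_j>1$.

For mean-zero $f$ and lacunary $(n_j)$, the averages
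$N^{-1}\sum_{j\le N}f(n_jx)$ tend to zero almost everywhere provided that
$\norm{f-S_Nf}_2$ decays fast enough. Kac, Salem and Zygmund \cite{KSZ} proved
this for logarithmic decay. The rate $(\log\log N)^{-c}$ was shown to suffice
by Erd\H{o}s \cite{Erdos1949} for $c>1$, and by Matsuyama \cite{Matsuyama} for
$c>1/2$. Erd\H{o}s \cite{Erdos1964} asked whether a negative power of
$\log\log\log N$ would do. Ho \cite{Ho} recently proved that it would not, and
that convergence can already fail at $c=1/2$. The purpose of this note is to
give a simpler proof of Ho's theorem.

\subsection{Main results}

The three statements below are Theorems~1.1--1.3 of \cite{Ho}. Our contribution
lies in the examples and the proofs.

\begin{theorem}[Divergence at the endpoint]\label{thm:endpoint}
There are a real function $f\in\bigcap_{1\le p<\infty}L^p(\T)$ with
$\int_\T f=0$ and positive integers $n_j$ with $n_{j+1}/n_j\ge2$ for which
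\begin{equation}\label{eq:tail}
  \norm{f-S_Nf}_2\ll(\log\log N)^{-1/2}\qquad(N\to\infty)
\end{equation}
and
\begin{equation}\label{eq:divergence}
  \limsup_{N\to\infty}\frac1N\sum_{j\le N}f(n_jx)=+\infty
  \qquad\text{for almost every }x.
\end{equation}
\end{theorem}

We shall see that one can take
\[
  n_j=2^{\,j+4^{\lceil\log_2j\rceil}}
\]
and $f=g-\int_\T g$, where, with the convention $\sup\emptyset=0$,
\[
  g(x)=\sup\left\{\sqrt{\log\log k}\;:\;k\ge16,\quad
  \{2^kx\}<\frac1{k(\log k)^2\log\log k}\right\}.
\]
Keeping this sequence and changing only the values $\sqrt{\log\log k}$ gives
the next result.

\begin{theorem}[Growth of the sums in $L^p$]\label{thm:large}
For each $2\le p<\infty$ there are a real $f\in L^p(\T)$ with $\int_\T f=0$ and
positive integers $n_j$ with $n_{j+1}/n_j\ge2$ for which, almost everywhere,
\[
  \limsup_{N\to\infty}
  \frac{\sum_{j\le N}f(n_jx)}{N(\log N)^{1/p-\varepsilon}}=+\infty
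  \qquad\text{for all }\varepsilon>0.
\]
\end{theorem}

In the setting of ergodic sums along arbitrary sequences of times, Quas and
Wierdl \cite{QW} had earlier identified $N(\log N)^{1/p}$ as the critical rate
of growth in $L^p$, $p>1$. The last result is of the sweeping-out type studied
in \cite{ABJLRW}.

\begin{theorem}[Visits to a small set]\label{thm:bounded}
For each $\varepsilon>0$ there are a measurable set $E\subset\T$ with
$|E|<\varepsilon$ and positive integers $n_j$ with $n_{j+1}/n_j\ge2$ for which
$\limsup_{N\to\infty}N^{-1}\sum_{j\le N}\1_E(n_jx)=1$ almost everywhere.
\end{theorem}

\subsection{Overview of the construction}

Say that $x$ \emph{hits at time $k$} if $\{2^kx\}<r_k$, where $(r_k)$ is a fixed
decreasing summable sequence. A hit at time $k$ earns a height $b_k$, which
increases slowly to infinity, and $g(x)$ is the greatest height earned by $x$.

\medskip\noindent\emph{Late hits persist.}
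If $y$ hits at time $k$, then $2^jy$ hits at time $k-j$, because the earlier
target is the larger one. So one hit at a time $k\ge2^{t+1}$ makes $g$ large at
all the points $2^jy$, $j\le2^t$. We apply this to $y=2^{4^t}x$. The terms of
our sequence with $2^{t-1}<j\le2^t$ are $n_j=2^j\cdot2^{4^t}$, so such a hit
controls half of the average of length $2^t$.

\medskip\noindent\emph{The exponent $1/2$.}
For each $t$ we use the times $k$ between $2^{t+1}$ and $4^t$. A given $k$ is
then used about $\log k$ times, and infinitely many hits occur as soon as
$\sum r_k\log k=\infty$. On the other hand, the times $k\le K$ essentially
involve only frequencies up to $e^{O(K)}$, so the squared Fourier tail at $N$ is
governed by $\sum_{k>K}b_k^2r_k$ with $K\asymp\log N$. Taking
$b_k^2r_k=1/(k(\log k)^2)$ makes this $O(1/\log\log N)$, and still allows both
$b_k\to\infty$ and $\sum r_k\log k=\infty$.

\medskip\noindent\emph{Relation to earlier constructions.}
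The underlying mechanism is Ho's \cite{Ho}: one rare string of zero digits is
seen by a whole run of dilates, the runs grow geometrically, and a pointwise
lower bound on $f$ rules out cancellation. Ho traces this scheme to Erd\H{o}s
\cite{Erdos1949} and Marstrand \cite{Marstrand}. Our sets are closest to the
hitting sets that he uses for the bounded problem in \cite[Section~7]{Ho}.

For Theorem~\ref{thm:endpoint}, Ho adds up independent blocks of normalized
spikes, choosing the blocks and the exponents recursively in stages. We depart
from this in two ways. First, we place a target at every time and let the
targets decrease. One function then serves runs of all lengths, so there are no
stages, blocks or parameters to choose. Second, we take a supremum of
nonnegative functions in place of a sum of centered ones. The lower bound on $f$
is then automatic, and the inequality $(\sup_k u_k)^p\le\sum_k u_k^p$ does the
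work of Rosenthal's inequality and of the orthogonality of valuation bands.
Neighboring targets are no longer independent, but a classical form of the
Borel--Cantelli lemma covers this.

\medskip\noindent\emph{Organization.}
Section~\ref{sec:targets} proves that lemma, and Section~\ref{sec:construction}
applies it to the averages. Section~\ref{sec:endpoint} estimates the Fourier
tail and finishes the proof of Theorem~\ref{thm:endpoint}. The other two
theorems are proved in Sections~\ref{sec:large} and~\ref{sec:bounded}, and
Section~\ref{sec:questions} raises a question about the sequence.

\section{Shrinking targets}\label{sec:targets}

The following lemma is a special case of a theorem of Philipp
\cite[Theorem~2]{Philipp}. We include a proof, which combines the standard trick
of marking the start of a run with the variance argument of Erd\H{o}s and
R\'enyi \cite{ER}.

\begin{lemma}[Infinitely many hits]\label{lem:hits}
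Let $I$ be a set of positive integers, and let $0<\rho_i\le1$ for $i\in I$, with
$\sum_{i\in I}\rho_i=\infty$. Then almost every $x$ satisfies
$\{2^ix\}<\rho_i$ for infinitely many $i\in I$.
\end{lemma}

\begin{proof}
The binary digits $x_1,x_2,\dots$ of $x$ are independent fair bits. Choose
integers $d_i\ge0$ with $\rho_i/2<2^{-d_i}\le\rho_i$, and let
\[
  C_i=\{x:\ x_i=1,\ x_{i+1}=\dots=x_{i+d_i}=0\}.
\]
Then $|C_i|>\rho_i/4$, and $\{2^ix\}<\rho_i$ on $C_i$. For $i<i'$, the events
$C_i$ and $C_{i'}$ are disjoint if $i'\le i+d_i$, and independent otherwise. In
both cases their covariance is at most zero. Hence
$Z_n=\sum_{i\in I,\,i\le n}\1_{C_i}$ has variance at most its mean $\mu_n$, and
$\mu_n\to\infty$. By Chebyshev's inequality,
$|\{Z_n\le\mu_n/2\}|\le4/\mu_n\to0$. Since $Z_n$ is nondecreasing in $n$, it
tends to infinity almost everywhere.
\end{proof}

\section{The construction}\label{sec:construction}

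For $k\ge16$ put
\[
  r_k=\frac1{k(\log k)^2\log\log k},
  \qquad
  A_k=\{x\in\T:\{2^kx\}<r_k\}.
\]
The numbers $r_k<1$ decrease, and $A_k$ is a union of $2^k$ arcs of total
length $r_k$. Define the sequence by
\begin{equation}\label{eq:sequence}
  n_j=2^{4^t+j}\qquad(2^{t-1}<j\le2^t,\quad t=0,1,2,\dots).
\end{equation}
As $t$ is nondecreasing in $j$, we have $n_{j+1}/n_j\ge2$.

\begin{proposition}[Moments and averages]\label{prop:main}
Let $(b_k)_{k\ge16}$ be positive and nondecreasing, and let
$g=\sup_{k\ge16}b_k\1_{A_k}$. Then
\begin{equation}\label{eq:moments}
  \int_\T g^p\le\sum_{k\ge16}b_k^p\,r_k\qquad(1\le p<\infty),
\end{equation}
and for almost every $x$ there are infinitely many $N$ with
\begin{equation}\label{eq:average}
  \frac1N\sum_{j\le N}g(n_jx)\ge\frac{b_N}2.
\end{equation}
\end{proposition}

\begin{proof}
Integrating $g^p\le\sum_k b_k^p\1_{A_k}$ gives \eqref{eq:moments}.

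For \eqref{eq:average}, consider the pairs $(t,k)$ with $t\ge4$ and
$2^{t+1}\le k\le4^t$. Since $4^t<4^t+k<4^{t+1}$, different pairs give different
integers $4^t+k$. For each $t$,
\[
  \sum_{k=2^{t+1}}^{4^t}r_k
  \gg\frac1{t^2\log t}\sum_{k=2^{t+1}}^{4^t}\frac1k
  \gg\frac1{t\log t},
\]
and the sum of these bounds over $t$ diverges. Apply Lemma~\ref{lem:hits} with
$\rho_{4^t+k}=r_k$. For almost every $x$ it gives infinitely many pairs, and
hence infinitely many values of $t$, with $\{2^{4^t+k}x\}<r_k$.

Take such a pair, let $N=2^t$, and let $N/2<j\le N$. Then $k-j\ge N\ge16$, and by
\eqref{eq:sequence},
\begin{equation}\label{eq:persist}
  \{2^{k-j}n_jx\}=\{2^{4^t+k}x\}<r_k\le r_{k-j}.
\end{equation}
Thus $n_jx\in A_{k-j}$, and so $g(n_jx)\ge b_{k-j}\ge b_N$. This accounts for
half of the terms in \eqref{eq:average}, and the others are nonnegative.
\end{proof}

When $g$ is integrable we redefine it to be zero on the null set where it is
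infinite. This does not affect \eqref{eq:average}, because each map
$x\mapsto n_jx$ preserves measure.

\section{The endpoint example and its Fourier tail}\label{sec:endpoint}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Take $b_k=\sqrt{\log\log k}$ in Proposition~\ref{prop:main}. For every
$1\le p<\infty$, \eqref{eq:moments} gives
\[
  \int_\T g^p\le\sum_{k\ge16}\frac{(\log\log k)^{p/2-1}}{k(\log k)^2}<\infty.
\]
So $f=g-\int_\T g$ is real, has mean zero, and lies in every $L^p(\T)$,
$p<\infty$. Since $b_N\to\infty$, \eqref{eq:average} implies
\eqref{eq:divergence}.

To prove \eqref{eq:tail}, let $N\ge2^{64}$ and put
\[
  K=\lfloor\tfrac14\log_2N\rfloor,
  \qquad
  g_K=\max_{16\le k\le K}b_k\1_{A_k}.
\]
Almost everywhere $0\le g-g_K\le\sup_{k>K}b_k\1_{A_k}$, and therefore
\[
  \norm{g-g_K}_2^2\le\sum_{k>K}b_k^2r_k
  =\sum_{k>K}\frac1{k(\log k)^2}\le\frac1{\log K}.
\]
The step function $g_K$ has at most $\sum_{k\le K}2^{k+1}\le2^{K+2}$ jumps, each
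of size at most $b_K$. Integration by parts gives
$|\widehat{g_K}(m)|\le2^{K+2}b_K/(2\pi|m|)\le2^Kb_K/|m|$ for $m\ne0$. As
$4^K\le\sqrt N$,
\[
  \norm{g_K-S_Ng_K}_2^2\le4^Kb_K^2\sum_{|m|>N}\frac1{m^2}
  \le\frac{2\log\log K}{\sqrt N}.
\]
The operator $h\mapsto h-S_Nh$ kills constants and has norm one on $L^2(\T)$.
Since $\log K\sim\log\log N$, we conclude that
\[
  \norm{f-S_Nf}_2\le\norm{g-g_K}_2+\norm{g_K-S_Ng_K}_2
  \ll(\log\log N)^{-1/2}.\qedhere
\]
\end{proof}

\section{Growth of the sums in \texorpdfstring{$L^p$}{Lp}}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $b_k=(\log k/\log\log k)^{1/p}$, which increases for $k\ge16>e^e$. By
\eqref{eq:moments},
\[
  \int_\T g^p\le\sum_{k\ge16}\frac1{k\log k\,(\log\log k)^2}<\infty.
\]
Let $f=g-\int_\T g$. By \eqref{eq:average}, for almost every $x$ there are
infinitely many $N$ with
\[
  \frac1N\sum_{j\le N}f(n_jx)
  \ge\frac12\left(\frac{\log N}{\log\log N}\right)^{1/p}-\int_\T g.
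\]
For each $\varepsilon>0$, the right side divided by $(\log N)^{1/p-\varepsilon}$
tends to infinity.
\end{proof}

\section{Visits to a small set}\label{sec:bounded}

To raise the proportion of good terms from $1/2$ to $1$, we let the runs end at
$t!$ instead of $2^t$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $s_k=1/(k(\log k)^2)$, choose $k_0\ge3$ with
$\sum_{k\ge k_0}s_k<\varepsilon$, and put
\[
  E=\bigcup_{k\ge k_0}\{x\in\T:\{2^kx\}<s_k\}.
\]
Then $|E|<\varepsilon$. In this proof let $n_1=2$, and let $n_j=2^{(t!)^2+j}$ for
$(t-1)!<j\le t!$, $t\ge2$. Again $n_{j+1}/n_j\ge2$.

Consider the pairs $(t,k)$ with $t!\ge k_0$ and $2\cdot t!\le k\le(t!)^2$. The
integers $(t!)^2+k$ are distinct, and for large $t$,
\[
  \sum_{k=2\cdot t!}^{(t!)^2}s_k
  \ge\frac1{\log(2\cdot t!)}-\frac1{2\log t!}\gg\frac1{t\log t}.
\]
By Lemma~\ref{lem:hits}, almost every $x$ satisfies $\{2^{(t!)^2+k}x\}<s_k$ for
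infinitely many pairs. For such a pair and $(t-1)!<j\le t!$, we have
$k-j\ge k_0$ and, as in \eqref{eq:persist}, $\{2^{k-j}n_jx\}<s_{k-j}$. Hence
$n_jx\in E$ for all these $j$, and the average at $N=t!$ lies between $1-1/t$
and $1$.
\end{proof}

\section{A further question}\label{sec:questions}

Write $n_j=2^{m_j}$. The sequence \eqref{eq:sequence} has $m_j\le4j^2+j$. No
example with $m_j=O(j)$ can satisfy \eqref{eq:divergence}, since
\[
  \frac1N\sum_{j\le N}|f(2^{m_j}x)|
  \le\frac{m_N}N\cdot\frac1{m_N}\sum_{m\le m_N}|f(2^mx)|
\]
and the last average is bounded almost everywhere by Birkhoff's theorem. How
slowly can $m_j/j$ grow in an example that satisfies both \eqref{eq:tail} and
\eqref{eq:divergence}?

\end{document}
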